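\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\def\ba{\mathbf a}
\def\eps{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Exterior Algebras and Two Conjectures on Restricted Sums]
{Exterior Algebras and Two Conjectures of Sun on Restricted Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a finite subset of a field $F$, let $p$ be the additive order of $1$ in $F$, and let $a_1,\ldots,a_n$ be nonzero elements of $F$, where $p\ne n+1$. We show that the sums $a_1x_1+\cdots+a_nx_n$ with distinct $x_1,\ldots,x_n\in A$ take at least $\min\{p-\delta,\,n(|A|-n)+1\}$ values, where $\delta=1$ if $n=2$ and $a_1+a_2=0$, and $\delta=0$ otherwise. This proves the linear extension of the Erd\H os--Heilbronn conjecture proposed by Z.-W. Sun, which was known for $p\ge n(3n-5)/2$. We deduce it from a stronger bound that counts the pairs of unequal coefficients. We also prove Sun's conjecture for polynomials of higher degree, and we extend the linear result to finite abelian $p$-groups. The proofs use exterior algebras and formal characters.
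\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a field. We write $p(F)$ for the characteristic of $F$ if this is positive, and we set $p(F)=\infty$ otherwise. In the 1960s, P. Erd\H os and H. Heilbronn (cf. \cite{EH}) conjectured that a $k$-subset of $\mathbb F_p$ gives rise to at least $\min\{p,2k-3\}$ sums of two distinct elements. In 1994, J. A. Dias da Silva and Y. O. Hamidoune proved this in the following general form.

\begin{Theorem}\label{DH}{\rm (Dias da Silva--Hamidoune \cite{DH})}
Let $A$ be a finite subset of a field $F$, and let $n$ be a positive integer. Then the sums of $n$ distinct elements of $A$ take at least $\min\{p(F),\,n(|A|-n)+1\}$ values.
\end{Theorem}

N. Alon, M. B. Nathanson and I. Z. Ruzsa \cite{ANR} found a second proof by the polynomial method. For $f\in F[x_1,\ldots,x_n]$, let us put
$$f\langle A\rangle=\{f(x_1,\ldots,x_n):\ x_1,\ldots,x_n\in A\ \text{are distinct}\}.$$
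In 2008, Z.-W. Sun \cite{sun} predicted that Theorem \ref{DH} remains essentially true when the summands carry arbitrary nonzero coefficients. We give the formulation of \cite{SZ}.

\begin{Conjecture}\label{lin}{\rm (Sun's Linear Conjecture)}
Let $A$ be a finite subset of a field $F$, and let $f=a_1x_1+\cdots+a_nx_n$ with $a_1,\ldots,a_n\in F\setminus\{0\}$. Put $\delta=1$ if $n=2$ and $a_1+a_2=0$, and $\delta=0$ otherwise. If $p(F)\ne n+1$, then
\begin{equation}\label{eq-lin}
|f\langle A\rangle|\ge\min\{p(F)-\delta,\ n(|A|-n)+1\}.
\end{equation}
\end{Conjecture}

Sun \cite{sun} also proposed a bound in every degree. Below, $\{m\}_d$ is the least nonnegative residue of $m$ modulo $d$.

\begin{Conjecture}\label{pol}{\rm (Sun's Polynomial Conjecture)}
Let $A$, $a_1,\ldots,a_n$ and $\delta$ be as in Conjecture $\ref{lin}$, and let $1\le d\le n$. Let
\begin{equation}\label{eq-f}
f=a_1x_1^d+\cdots+a_nx_n^d+g,\qquad g\in F[x_1,\ldots,x_n],\quad \deg g<d.
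\end{equation}
If $p(F)\ne n+1$, then
$$|f\langle A\rangle|\ge\min\bigg\{p(F)-\delta,\ \frac{n(|A|-n)-\{n\}_d\{|A|-n\}_d}{d}+1\bigg\}.$$
\end{Conjecture}

The case $n=d$ was settled in \cite{sun}, and H. Pan and Z.-W. Sun \cite{PS} treated the case $a_1=\cdots=a_n$. For general coefficients, the best result known to us requires the characteristic to be at least quadratic in $n$.

\begin{Theorem}{\rm (Sun--Zhao \cite{SZ})}
Conjecture $\ref{lin}$ holds if $p(F)\ge n(3n-5)/2$.
\end{Theorem}

In this paper we prove both conjectures in full. We first append zeros to the list of coefficients, so that its length is $|A|$. For $\ba=(a_1,\ldots,a_k)\in F^k$ and a $k$-subset $A=\{\alpha_1,\ldots,\alpha_k\}$ of $F$, we then study
$$S(\ba,A)=\{a_1\alpha_{\pi(1)}+\cdots+a_k\alpha_{\pi(k)}:\ \pi\in S_k\},$$
where $S_k$ is the symmetric group. Our bound is expressed through
$$N(\ba)=|\{(i,j):\ 1\le i<j\le k,\ a_i\ne a_j\}|,$$
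and it drops by one for two kinds of tuples.

\begin{Definition}\label{exc}
Let $p=p(F)$. A tuple $\ba\in F^k$ is {\it exceptional} if $k\le p\le N(\ba)$ and at least one of the following holds.

(E1) $\ba$ is a rearrangement of $(c+b,c-b,c,\ldots,c)$ for some $b,c\in F$ with $b\ne0$.

(E2) $N(\ba)=p$, and $\sum_{j:\,a_j\ne a_i}(a_j-a_i)^{-1}=0$ for every $i$.

\noindent We set $\eps(\ba)=1$ if $\ba$ is exceptional, and $\eps(\ba)=0$ otherwise.
\end{Definition}

Our main theorem reads as follows.

\begin{Theorem}\label{main}
Let $A$ be a $k$-subset of a field $F$, and let $\ba\in F^k$. Then
$$|S(\ba,A)|\ge\min\{p(F)-\eps(\ba),\ N(\ba)+1\}.$$
\end{Theorem}

Over the real numbers, the bound $N(\ba)+1$ follows from the rearrangement inequality. The main difficulty lies in the range $N(\ba)\ge p(F)$.

Neither kind of exception can be omitted. For (E1), note that $x_1-x_2$ never vanishes on distinct elements of $\mathbb F_p$. For (E2), take $F=\mathbb F_{11}$ and $\ba=(2,2,-1,0,0,0)$, so that $N(\ba)=11$, and let $A=\{0,1,3,4,5,9\}$ be the set of squares. If $2x+2y=z$ with distinct $x,y,z\in A$, then by scaling and symmetry we may assume $x=1$. But $y=0,3,4,5,9$ give $z=2,8,10,1,9$ respectively, and none of these is allowed. Hence $0\notin S(\ba,A)$.

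A tuple with $n$ nonzero entries and $k-n$ zeros has $N(\ba)\ge n(k-n)$. This leads to Conjecture \ref{lin}, together with a description of what happens when $p(F)=n+1$.

\begin{Corollary}\label{cor-lin}
Conjecture $\ref{lin}$ is true. Moreover, \eqref{eq-lin} also holds for $p(F)=n+1$, unless $|A|=p(F)$ and $(a_1,\ldots,a_n)$ is a rearrangement of $(2c,c,\ldots,c)$ for some $c\in F$.
\end{Corollary}

The next statement is immediate from Theorem \ref{main}.

\begin{Corollary}\label{cor-cover}
Let $p$ be a prime, let $A$ be a $k$-subset of $\mathbb F_p$, and let $\ba\in\mathbb F_p^k$ satisfy $N(\ba)>p$. If $\ba$ is not of the form {\rm (E1)}, then $S(\ba,A)=\mathbb F_p$.
\end{Corollary}

A. G\'acs, T. H\'eger, Z. L. Nagy and D. P\'alv\"olgyi \cite{GHNP} proved that, when $A$ is a whole finite field, $S(\ba,A)$ contains $0$ unless $\ba$ has the form (E1). Over prime fields, Corollary \ref{cor-cover} extends this to sets that may have only about $\sqrt{2p}$ elements.

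In degree $d\ge2$ we need neither $\delta$ nor the condition $p(F)\ne n+1$. The following theorem and Corollary \ref{cor-lin} together prove Conjecture \ref{pol}.

\begin{Theorem}\label{thm-pol}
Let $A$ be a finite subset of a field $F$, let $2\le d\le n$, and let $f$ be given by \eqref{eq-f} with $a_1,\ldots,a_n\in F\setminus\{0\}$. Then
$$|f\langle A\rangle|\ge\min\bigg\{p(F),\ \frac{n(|A|-n)-\{n\}_d\{|A|-n\}_d}{d}+1\bigg\}.$$
\end{Theorem}

Theorem \ref{DH} was carried over to finite abelian groups by G. K\'arolyi \cite{kar} for $n=2$, and by S. Du and H. Pan \cite{DP} for all $n$. We extend these results to unequal coefficients. For a tuple $\ba$ of integers and a subset $A$ of an additive abelian group, $S(\ba,A)$ is defined by the same formula as before.

\begin{Theorem}\label{thm-group}
Let $G$ be a finite abelian group with $|G|>1$, let $p$ be the least prime divisor of $|G|$, and let $A$ be a $k$-subset of $G$.

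{\rm (i)} Let $\ba\in\mathbb Z^k$, and suppose that each difference $a_i-a_j$ is divisible either by all or by none of the prime divisors of $|G|$. Let $\bar\ba\in\mathbb F_p^k$ be the reduction of $\ba$. Then
$$|S(\ba,A)|\ge\min\{p-\eps(\bar\ba),\ N(\bar\ba)+1\}.$$

{\rm (ii)} Suppose that $G$ is a $p$-group, that $a_1,\ldots,a_n$ are integers prime to $p$, and that $p\ne n+1$. Then the sums $a_1x_1+\cdots+a_nx_n$ with distinct $x_1,\ldots,x_n\in A$ take at least $\min\{p-\delta,\,n(k-n)+1\}$ values, where $\delta=1$ if $n=2$ and $p\mid a_1+a_2$, and $\delta=0$ otherwise.
\end{Theorem}

Our setup resembles the method that T. Feng, Z.-W. Sun and Q. Xiang \cite{FSX} introduced for problems of Snevily type. They encode distinct group elements by their wedge product, and use characters to turn it into a determinant, that is, into a signed sum over permutations. We do this with formal characters of the additive group of $F$. Each term of the determinant is then an eigenvector of a derivation, and the eigenvalues are the elements of $S(\ba,A)$. The idea of counting sums as eigenvalues is due to Dias da Silva and Hamidoune \cite{DH}. The new step is to decide which powers of our derivation annihilate the Vandermonde determinant in characteristic $p$ (Proposition \ref{height}).

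Section 2 sets up the exterior algebra argument. Theorem \ref{main} and Corollary \ref{cor-lin} are proved in Section 3, and Theorems \ref{thm-pol} and \ref{thm-group} in Section 4.

\section{An Auxiliary Proposition on Wedge Products and Characters}

Throughout this section and the next, $F$ is a field and $p=p(F)$.

We recall the ring $\Gamma$ of divided power series over $F$. Its elements are the formal sums $\sum_{m\ge0}c_my^{[m]}$ with $c_m\in F$, and
$$y^{[l]}y^{[m]}=\binom{l+m}{l}y^{[l+m]}.$$
With $y=y^{[1]}$ we have $y^{[m]}=y^m/m!$ for $m<p$. The rule $\partial y^{[m]}=y^{[m-1]}$, where $y^{[-1]}=0$, defines a derivation of $\Gamma$. Let $\Gamma_k$ be the corresponding ring in $k$ variables $y_1,\ldots,y_k$, with commuting derivations $\partial_1,\ldots,\partial_k$. We give $y_1^{[m_1]}\cdots y_k^{[m_k]}$ the degree $m_1+\cdots+m_k$.

For $\alpha\in F$ put
$$\chi(\alpha)=\sum_{m\ge0}\alpha^my^{[m]}.$$
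Then $\chi(\alpha+\beta)=\chi(\alpha)\chi(\beta)$ and $\partial\chi(\alpha)=\alpha\chi(\alpha)$. So $\chi$ is a character of the additive group of $F$ with values in the units of $\Gamma$. Replacing $y$ by $y_i$ gives characters $\chi_1,\ldots,\chi_k$ with values in $\Gamma_k$.

Regard $\Gamma$ as a vector space over $F$, and consider the linear map
$$\Theta:{\bigwedge}^k\Gamma\to\Gamma_k,\qquad u_1\wedge\cdots\wedge u_k\mapsto\det(u_j(y_i))_{1\le i,j\le k}.$$
Up to sign, it is the composite of the skew derivations attached to the substitutions $y\mapsto y_i$ (cf. \cite[Lemma 2.1]{FSX}). It sends $\chi(\alpha_1)\wedge\cdots\wedge\chi(\alpha_k)$ to $\det(\chi_i(\alpha_j))$. For $I\subseteq\{1,\ldots,k\}$ we set
$$\Omega_I=\det\big(y_i^{[j]}\big)_{i\in I,\ 0\le j<|I|},$$
and we write $\Omega$ for $\Omega_{\{1,\ldots,k\}}$. Note that $\Omega$ is homogeneous of degree $\binom k2$.

The following lemma is a formal version of a classical fact about determinants of exponentials.

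\begin{Lemma}\label{lowest}
Let $B$ be a finite subset of $F$, and let $k_\beta$ $(\beta\in B)$ be positive integers with sum $k$. Let $\omega$ be the wedge product, in any order, of the $k$ series $y^{[j]}\chi(\beta)$ with $\beta\in B$ and $0\le j<k_\beta$. Then the homogeneous component of least degree of $\Theta(\omega)$ is $c\,\Omega$ for some $c\in F\setminus\{0\}$.
\end{Lemma}

\begin{proof}
We have $(\partial-\beta)(y^{[j]}\chi(\beta))=y^{[j-1]}\chi(\beta)$. So the given series form Jordan chains of $\partial$ for distinct eigenvalues. They are therefore linearly independent, and their span $U$ is annihilated by $\prod_\beta(\partial-\beta)^{k_\beta}$. The coefficients of a series in $U$ thus satisfy a linear recurrence of order $k$, and the series is determined by its first $k$ coefficients. As $\dim U=k$, there is a basis $u_0,\ldots,u_{k-1}$ of $U$ such that $u_j-y^{[j]}$ has only terms of degree at least $k$. Since $\bigwedge^kU$ is one-dimensional, $\omega=c\,u_0\wedge\cdots\wedge u_{k-1}$ with $c\ne0$. Now apply $\Theta$.
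\end{proof}

For $\ba\in F^k$ let $D=a_1\partial_1+\cdots+a_k\partial_k$. For $I\subseteq\{1,\ldots,k\}$ let $\ba_I$ be the subtuple $(a_i)_{i\in I}$, and let $D_I=\sum_{i\in I}a_i\partial_i$.

\begin{Lemma}\label{nil}
{\rm (i)} $D^{N(\ba)+1}\Omega=0$.

{\rm (ii)} If $D_I^m\Omega_I\ne0$ for some $I$, then $D^m\Omega\ne0$.
\end{Lemma}

\begin{proof}
(i) Over $\mathbb Q$, the element $\Omega$ is a constant multiple of $\prod_{i<j}(y_j-y_i)$. Here $D$ sends $N(\ba)$ of the factors to constants and annihilates the others, so the assertion holds. Now fix the pattern of equalities among the $a_i$. The coefficients of $D^{N(\ba)+1}\Omega$ are polynomials over $\mathbb Z$ in the distinct values of the $a_i$. We have just seen that these polynomials are zero, so (i) holds over every field.

(ii) By induction and symmetry we may take $I=\{1,\ldots,k-1\}$. In this case the coefficient of $y_k^{[k-1]}$ in $D^m\Omega$ is $D_I^m\Omega_I$.
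\end{proof}

We define the {\it height} of $\ba$ by
$$h(\ba)=\max\{m:\ 0\le m<p,\ D^m\Omega\ne0\}.$$
Lemma \ref{nil} gives $h(\ba_I)\le h(\ba)\le N(\ba)$.

\begin{Proposition}\label{prop}
{\rm (i)} Let $A$ be a $k$-subset of $F$. Let $f\in F[x_1,\ldots,x_k]$ be nonconstant, and let $f_0$ be its homogeneous part of highest degree. If $m=|f\langle A\rangle|$, then $f_0(\partial_1,\ldots,\partial_k)^m\Omega=0$. In particular,
$$|S(\ba,A)|\ge h(\ba)+1\quad\text{for all }\ba\in F^k.$$

{\rm (ii)} Let $B$ and $k_\beta$ be as in Lemma $\ref{lowest}$, and let $\ba\in F^k$. For each partition $\mathcal I=(I_\beta)_{\beta\in B}$ of $\{1,\ldots,k\}$ with $|I_\beta|=k_\beta$, put
$$s(\mathcal I)=\sum_{\beta\in B}\sum_{i\in I_\beta}a_i\beta\quad\text{and}\quad m(\mathcal I)=1+\sum_{\beta\in B}N(\ba_{I_\beta}).$$
For each value $s$ taken by $s(\mathcal I)$, let $m_s=\max\{m(\mathcal I):\,s(\mathcal I)=s\}$. Then $\sum_sm_s\ge h(\ba)+1$.
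\end{Proposition}

\begin{proof}
(i) Let $A=\{\alpha_1,\ldots,\alpha_k\}$ and
$$\Phi=\Theta(\chi(\alpha_1)\wedge\cdots\wedge\chi(\alpha_k))=\sum_{\pi\in S_k}{\rm sgn}(\pi)\,\chi_1(\alpha_{\pi(1)})\cdots\chi_k(\alpha_{\pi(k)}).$$
The operator $f(\partial_1,\ldots,\partial_k)$ multiplies the term indexed by $\pi$ by the scalar $f(\alpha_{\pi(1)},\ldots,\alpha_{\pi(k)})$. Hence
$$\prod_{s\in f\langle A\rangle}\big(f(\partial_1,\ldots,\partial_k)-s\big)\,\Phi=0.$$
By Lemma \ref{lowest}, the component of degree $\binom k2-m\deg f$ on the left is $c\,f_0(\partial_1,\ldots,\partial_k)^m\Omega$ with $c\ne0$. This proves (i).

(ii) Let $\omega$ be as in Lemma \ref{lowest}. Laplace expansion gives
$$\Theta(\omega)=\sum_{\mathcal I}\pm\prod_{\beta\in B}\Omega_{I_\beta}\cdot\prod_{\beta\in B}\prod_{i\in I_\beta}\chi_i(\beta).$$
On the term indexed by $\mathcal I$, the operator $D-s(\mathcal I)$ acts by applying $D=\sum_\beta D_{I_\beta}$ to the factor $\prod_\beta\Omega_{I_\beta}$. By Lemma \ref{nil}(i), this term is annihilated by $(D-s(\mathcal I))^{m(\mathcal I)}$. So $\prod_s(D-s)^{m_s}$ annihilates $\Theta(\omega)$. As in (i), we get $D^m\Omega=0$ for $m=\sum_sm_s$, and thus $m>h(\ba)$.
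\end{proof}

\begin{Remark}
Part (i) can also be derived from Alon's Combinatorial Nullstellensatz \cite{alon}. Part (ii) allows repeated elements, and it is needed for Theorem \ref{thm-group}.
\end{Remark}

\section{Proofs of Theorem \ref{main} and Corollary \ref{cor-lin}}

We have to bound $h(\ba)$ from below. Let $x_1,\ldots,x_k,t$ be indeterminates, and put $V(x)=\prod_{i<j}(x_j-x_i)$. If $k\le p$, then $\Omega$ is a nonzero constant multiple of $V(y_1,\ldots,y_k)$. Polynomials of degree less than $p$ in each variable embed in $\Gamma_k$, compatibly with differentiation. Taylor's formula therefore shows that, for $k\le p$,
\begin{equation}\label{taylor}
h(\ba)=\max\{m<p:\ [t^m]\,V(x+t\ba)\ne0\},
\end{equation}
where $[t^m]$ denotes the coefficient of $t^m$.

The polynomial $V(x+t\ba)$ has degree $N(\ba)$ in $t$. When $N(\ba)\ge p$, we need a coefficient below the leading one. The next two lemmas detect it through the leading coefficient of another polynomial. We write $e_j$ for the $j$th elementary symmetric polynomial.

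\begin{Lemma}\label{orders}
Let $1\le n<p$, and let $a_1,\ldots,a_n\in F\setminus\{0\}$. Put $b=(a_1^{-1},\ldots,a_n^{-1})$ and $z=(x_1+a_1t,\ldots,x_n+a_nt)$. Let $W$ be the span of $e_0(z),\ldots,e_n(z)$ over $K=F(x_1,\ldots,x_n)$, and let
$$\mathcal O=\{n-\deg_tw:\ w\in W\setminus\{0\}\}.$$

{\rm (i)} Let $0\le j\le n$. If $e_j(b)\ne0$, then $j\in\mathcal O$. If $e_j(b)=0$, then $j+1\in\mathcal O$. In particular, $0,n\in\mathcal O$.

{\rm (ii)} If $n\ge3$ and $e_1(b)=0$, then $2,3\in\mathcal O$.
\end{Lemma}

\begin{proof}
Put $u=1/t$ and
$$E_j=e_j(z_1^{-1},\ldots,z_n^{-1})=e_{n-j}(z)/e_n(z)\in K[[u]].$$
Since $\deg_te_n(z)=n$, the set $\mathcal O$ consists of the orders in $u$ of the nonzero $K$-linear combinations of $E_0,\ldots,E_n$. We have
$$z_i^{-1}=b_iu-b_i^2x_iu^2+b_i^3x_i^2u^3-\cdots.$$

(i) The case $j=0$ is clear. Let $b^{(i)}$ be $b$ with its $i$th entry removed. For $j\ge1$,
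$$E_j=e_j(b)\,u^j-\bigg(\sum_{i=1}^nb_i^2\,e_{j-1}(b^{(i)})\,x_i\bigg)u^{j+1}+\cdots.$$
So it is enough to show that, for each $l$ with $0\le l<n$, some $e_l(b^{(i)})$ is nonzero. Suppose not, and take the least $l$ for which all of them vanish. Then $l\ge1$. From
$$(n-l)\,e_l(b)=\sum_{i=1}^ne_l(b^{(i)})=0$$
and $0<n-l<p$ we get $e_l(b)=0$. Hence
$$b_i\,e_{l-1}(b^{(i)})=e_l(b)-e_l(b^{(i)})=0\quad\text{for all }i,$$
contrary to the choice of $l$.

(ii) By (i) we have $2\in\mathcal O$. Note that $p>3$. Put
$$\sigma=\sum_ib_i^2,\quad X=\sum_ib_i^2x_i,\quad Y=\sum_ib_i^3x_i,\quad Z=\sum_ib_i^3x_i^2.$$
Modulo $u^4$ we have
$$E_1\equiv-Xu^2+Zu^3,\qquad 2E_2=E_1^2-\sum_iz_i^{-2}\equiv-\sigma u^2+2Yu^3,$$
and therefore $\sigma E_1-2XE_2\equiv(\sigma Z-2XY)u^3$. The quadratic form $2XY$ has rank $1$ or $2$, whereas $\sigma Z$ has rank $0$ or $n\ge3$. So $\sigma Z-2XY\ne0$, and $3\in\mathcal O$.
\end{proof}

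Now let $\ba\in F^k$ be nonconstant with $k\le p$, and let $c$ be an entry of $\ba$. We denote by $\mathcal O_c$ the set $\mathcal O$ of Lemma \ref{orders} for the list of all nonzero differences $a_i-c$.

\begin{Lemma}\label{sum}
Let $\ba\in F^k$ be nonconstant with $k\le p$, and suppose that $c$ occurs exactly $\mu\ge1$ times in $\ba$. If $r$ is a sum of at most $\mu$ elements of $\mathcal O_c$ (repetitions allowed) and $N(\ba)-r<p$, then $h(\ba)\ge N(\ba)-r$.
\end{Lemma}

\begin{proof}
Subtracting $c$ from all entries does not change $V(x+t\ba)$. So we may assume that $c=0$ and that the nonzero entries are $a_1,\ldots,a_n$, where $n=k-\mu$. In the notation of Lemma \ref{orders},
$$V(x+t\ba)=V(x_{n+1},\ldots,x_k)\,V(z)\prod_{l=n+1}^k\ \sum_{j=0}^n(-1)^je_j(z)\,x_l^{n-j}.$$
Put $m=N(\ba)-r$, and suppose that $[t^m]\,V(x+t\ba)=0$. We cancel the first factor, which is free of $t$, and compare the coefficients of the monomials in $x_{n+1},\ldots,x_k$. This gives $[t^m]\,V(z)e_{j_1}(z)\cdots e_{j_\mu}(z)=0$ for all $j_1,\ldots,j_\mu$. By linearity over $K$,
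$$[t^m]\,V(z)\,w_1\cdots w_\mu=0\quad\text{for all }w_1,\ldots,w_\mu\in W.$$
Since $0\in\mathcal O_c$, we can choose nonzero $w_1,\ldots,w_\mu\in W$ whose degrees in $t$ add up to $\mu n-r$. As $\deg_tV(z)=N(\ba)-\mu n$, the product $V(z)w_1\cdots w_\mu$ then has degree exactly $m$. This is a contradiction, and the lemma follows from \eqref{taylor}.
\end{proof}

We record two properties of an exceptional tuple $\ba\in F^k$. First, $k\le p\le N(\ba)\le\binom k2$ gives $k\ge3$, so $p$ is odd. Second, $\ba$ takes at least three values. This is clear for (E1). For a tuple with just two values, each sum in (E2) consists of between $1$ and $p-1$ equal nonzero terms, and so it does not vanish.

\begin{Proposition}\label{height}
For every $\ba\in F^k$ we have
$$h(\ba)\ge\min\{p-1-\eps(\ba),\ N(\ba)\}.$$
\end{Proposition}

\begin{proof}
We use induction on $k$. Write $N=N(\ba)$. We may assume that $N\ge1$.

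Suppose first that $k\le p$. If $N<p$, then $h(\ba)=N$ by \eqref{taylor}. Next let $N=p$. If (E2) fails, then $1\in\mathcal O_c$ for some entry $c$ by Lemma \ref{orders}(i), and Lemma \ref{sum} gives $h(\ba)\ge p-1$. If (E2) holds, then $2\in\mathcal O_c$ for every entry $c$, and we get $h(\ba)\ge p-2$.

So let $k\le p<N$, and put $r=N-p+1\ge2$. Let $c$ be a most frequent entry of $\ba$, let $\mu$ be its multiplicity, and put $n=k-\mu$. Since $N>k$, we have $n\ge2$ and $p\ge3$.

\medskip

{\it Case} 1. $n=2$.

Let $c+b$ and $c+b'$ be the two entries different from $c$. We have $N\le2\mu+1$, so $r+1\le2\mu$. If $b+b'\ne0$, then $\mathcal O_c=\{0,1,2\}$. Hence $r$ is a sum of at most $\mu$ elements of $\mathcal O_c$, and $h(\ba)\ge p-1$. If $b+b'=0$, then (E1) holds and $N=2\mu+1$. Now $r+1$ is even and $2\in\mathcal O_c$, so $h(\ba)\ge N-(r+1)=p-2$.

\medskip

{\it Case} 2. $n\ge3$ and $\mu\ge2$.

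Suppose that $r\le n+1$. We claim that $r$ is a sum of at most two elements of $\mathcal O_c$. By Lemma \ref{orders}(i), one of $r-1$ and $r$ lies in $\mathcal O_c$. This proves the claim if $1\in\mathcal O_c$. If $1\notin\mathcal O_c$, then $2,3\in\mathcal O_c$ by Lemma \ref{orders}. The claim is then clear for $r=2$, and for $r\ge3$ it holds because one of $r-3$ and $r-2$ lies in $\mathcal O_c$. Thus $h(\ba)\ge p-1$ by Lemma \ref{sum}.

Suppose that $r\ge n+2$. Remove one copy of $c$ from $\ba$ to obtain $\ba'$. Then $N(\ba')=N-n\ge p+1$, so $\ba'$ does not satisfy (E2). If it satisfied (E1), we would have $2k-5=N(\ba')\ge k+1$, that is, $k\ge6$. One value would then occur $k-3\ge3$ times in $\ba'$, and the other two once each. The first value would have to be $c$, which gives $n=2$. So $\ba'$ is not exceptional, and by induction $h(\ba)\ge h(\ba')\ge p-1$.

\medskip

{\it Case} 3. $n\ge3$ and $\mu=1$.

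Now the entries of $\ba$ are distinct and $p\ge5$. Let $l$ be the least positive integer with $\binom l2\ge p-1$. Then $l\le k$ and $l<p$, and the integer $j=\binom l2-p+1$ satisfies $0\le j\le l-2$. Put $\ba'=(a_1,\ldots,a_l)$ and $P(T)=\prod_{i=1}^l(T-a_i)$. As $l<p$, the derivative $P^{(j+1)}$ is a nonzero polynomial of degree less than $l$. After renumbering we may therefore assume that $P^{(j+1)}(a_l)\ne0$. Taking the coefficient of $T^{j+1}$ in
$$P(a_l+T)=P'(a_l)\,T\prod_{i=1}^{l-1}\Big(1-\frac{T}{a_i-a_l}\Big),$$
we find that $e_j\big((a_1-a_l)^{-1},\ldots,(a_{l-1}-a_l)^{-1}\big)\ne0$. Lemmas \ref{orders}(i) and \ref{sum}, applied to $\ba'$ and its entry $a_l$, give
$$h(\ba)\ge h(\ba')\ge\binom l2-j=p-1.$$

\medskip

It remains to treat $k>p$. A nonconstant $p$-tuple has at least $p-1$ pairs of unequal entries. By induction it is thus enough to find a nonconstant subtuple of $\ba$ of length $p$ that is not exceptional. If $\ba$ takes just two values, any nonconstant subtuple of length $p$ will do.

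Suppose that $\ba$ takes at least three values. We observe that the entries of an exceptional $p$-tuple have sum zero. This is clear for (E1). A $p$-tuple with at least three values has at least $2p-3$ pairs of unequal entries, so (E2) forces $p=3$, and then (E2) implies (E1). Now choose a subtuple of $\ba$ of length $p+1$ with at least three values, and remove from it an entry different from the sum of its entries. What remains is nonconstant and has nonzero sum, so it is not exceptional.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Combine Propositions \ref{prop}(i) and \ref{height}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-lin}]
Put $k=|A|$. The inequality \eqref{eq-lin} is trivial for $k\le n$, so let $k>n$. For $\ba=(a_1,\ldots,a_n,0,\ldots,0)\in F^k$ we have $f\langle A\rangle=S(\ba,A)$ and
$$N(\ba)=n(k-n)+N_0,\quad\text{where }N_0=N(a_1,\ldots,a_n).$$
By Theorem \ref{main}, it suffices to prove that
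\begin{equation}\label{num}
\min\{p-\eps(\ba),\,N(\ba)+1\}\ge\min\{p-\delta,\,n(k-n)+1\},
\end{equation}
unless $k=p=n+1$ and $(a_1,\ldots,a_n)$ is a rearrangement of $(2c,c,\ldots,c)$.

Suppose that \eqref{num} fails. Then $\ba$ is exceptional, $\delta=0$, and $n(k-n)\ge p-1$.

Assume (E2). Then $N_0\le1$. As $\ba$ takes at least three values, $(a_1,\ldots,a_n)$ is nonconstant, so $n\ge2$ and $N_0\ge n-1$. Hence $n=2$. Condition (E2) at the entry $0$ now gives $a_1+a_2=0$, contrary to $\delta=0$.

Thus (E1) holds. If $c=0$, then again $\delta=1$. So $0$ is one of $c+b$ and $c-b$, and the other is $2c$. It follows that $k=n+1$ and that $(a_1,\ldots,a_n)$ is a rearrangement of $(2c,c,\ldots,c)$. Finally, $p-1\le n(k-n)=k-1\le p-1$ gives $k=p$.
\end{proof}

\section{Proofs of Theorems \ref{thm-pol} and \ref{thm-group}}

We reduce Theorem \ref{thm-pol} to the linear case by sorting the exponents in $\Omega$ according to their residues modulo $d$.

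\begin{proof}[Proof of Theorem \ref{thm-pol}]
Put $p=p(F)$, $k=|A|$, $\mu=k-n$ and
$$M=\frac{n\mu-\{n\}_d\{\mu\}_d}{d}.$$
If $\mu<0$, then $M\le-1$, and if $\mu=0$, then $M=0$. In both cases the assertion is trivial, so let $\mu\ge1$. We regard $f$ as a polynomial in $k$ variables, which does not change $f\langle A\rangle$. Put $\ba=(a_1,\ldots,a_n,0,\ldots,0)\in F^k$. For $0\le\rho<d$ let
$$I_\rho=\{i:\ 1\le i\le k,\ i\equiv\rho+1\ (\mathrm{mod}\ d)\}.$$
We call the tuples $\ba_{I_\rho}$ {\it blocks}, and we write $h_\rho=h(\ba_{I_\rho})$. We first show that
\begin{equation}\label{blocks}
|f\langle A\rangle|\ge\min\{p,\ h_0+\cdots+h_{d-1}+1\}.
\end{equation}

Let $R_\rho$ be the linear map on $\Gamma$ that sends $\sum_mc_my^{[m]}$ to $\sum_jc_{dj+\rho}\,y^{[j]}$. Then $R_\rho\partial^d=\partial R_\rho$. Let $R$ be the linear map on $\Gamma_k$ that acts as $R_\rho$ in the variable $y_i$ whenever $i\in I_\rho$. Exactly $|I_\rho|$ of the integers $0,\ldots,k-1$ are congruent to $\rho$ modulo $d$. So Laplace expansion gives $R\Omega=\pm\prod_\rho\Omega_{I_\rho}$, and hence
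\begin{align*}
R\bigg(\sum_{i=1}^ka_i\partial_i^d\bigg)^m\Omega
&=\pm D^m\prod_\rho\Omega_{I_\rho}\\
&=\pm\sum_{m_0+\cdots+m_{d-1}=m}\binom{m}{m_0,\ldots,m_{d-1}}\prod_\rho D_{I_\rho}^{m_\rho}\Omega_{I_\rho}.
\end{align*}
Different terms of the last sum have different degrees in the variables of some block, so they cannot cancel. Take $m=\min\{p-1,\sum_\rho h_\rho\}$. There is a term with $m_\rho\le h_\rho$ for all $\rho$, and it is nonzero because $m<p$. Proposition \ref{prop}(i) now gives $|f\langle A\rangle|>m$, which is \eqref{blocks}.

It remains to show that, for a suitable numbering of $x_1,\ldots,x_n$,
\begin{equation}\label{goal}
h_0+\cdots+h_{d-1}\ge\min\{p-1,M\}.
\end{equation}
Let the block $\ba_{I_\rho}$ have $n_\rho$ nonzero entries and $\mu_\rho$ zeros. Then $n_\rho\ge\lfloor n/d\rfloor\ge1$ and $\mu_\rho\ge\lfloor\mu/d\rfloor$, so
$$\sum_\rho n_\rho\mu_\rho\ge d\Big\lfloor\frac nd\Big\rfloor\Big\lfloor\frac\mu d\Big\rfloor+\Big\lfloor\frac nd\Big\rfloor\{\mu\}_d+\Big\lfloor\frac\mu d\Big\rfloor\{n\}_d=M.$$
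If no block is exceptional, then $h_\rho\ge\min\{p-1,n_\rho\mu_\rho\}$ for all $\rho$ by Proposition \ref{height}, and \eqref{goal} follows.

Suppose that some block is exceptional. Then $p\ge3$, this block has height at least $p-2$, and every nonconstant block has height at least $1$. If $\mu\ge2$, at least two blocks contain a zero and are therefore nonconstant, so \eqref{goal} holds. It also holds if $M\le p-2$.

We are left with $\mu=1$ and $M=\lfloor n/d\rfloor\ge p-1\ge2$. The exceptional block takes at least three values, so $a_1,\ldots,a_n$ are not all equal. Renumber them so that two unequal ones lie in a common block that does not contain the zero. That block has height at least $1$. The block containing the zero has at least $p-1$ pairs of unequal entries, and hence height at least $p-2$. This proves \eqref{goal}.
\end{proof}

For Theorem \ref{thm-group} we pass to a quotient of prime order and count in the fibres, in the spirit of K\'arolyi \cite{kar}. We use the following standard consequence of Kneser's theorem \cite{kne}. If $X$ and $Y$ are nonempty subsets of a finite abelian group $G$, and $p$ is the least prime divisor of $|G|$, then
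\begin{equation}\label{CD}
|X+Y|\ge\min\{p,\ |X|+|Y|-1\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-group}]
(i) We use induction on $k$. For $I\subseteq\{1,\ldots,k\}$, the number of pairs of incongruent entries of $\ba_I$ is the same modulo every prime divisor of $|G|$. We denote it by $N_I$, and we write $N=N(\bar\ba)$ and $S=S(\ba,A)$. We may assume that $N\ge1$ and $|S|\le p-1$. A translation of $A$ only translates $S$, so we may also assume that $0\in A$.

The subgroup generated by $A$ is nontrivial and contains $S$. Let $\varphi$ be a homomorphism from this subgroup onto the additive group of $\mathbb F_q$, for some prime $q$ dividing $|G|$. Put $B=\varphi(A)$. For $\beta\in B$ let $A_\beta=A\cap\varphi^{-1}(\beta)$ and $k_\beta=|A_\beta|$. We have $|B|\ge2$, and so $k_\beta<k$ for all $\beta$.

Choose $i,j$ with $q\nmid a_i-a_j$, and $\alpha,\alpha'\in A$ with $\varphi(\alpha)\ne\varphi(\alpha')$. Take a sum in which $\alpha$ and $\alpha'$ have the coefficients $a_i$ and $a_j$. Interchanging $\alpha$ and $\alpha'$ changes its image under $\varphi$. Thus $|\varphi(S)|\ge2$, and every fibre $S\cap\varphi^{-1}(s)$ has at most $p-2$ elements.

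We apply Proposition \ref{prop}(ii) over $\mathbb F_q$ to the reduction $\tilde\ba$ of $\ba$ modulo $q$. For each partition $\mathcal I=(I_\beta)$ occurring there,
$$\sum_{\beta\in B}S(\ba_{I_\beta},A_\beta)\subseteq S\cap\varphi^{-1}(s(\mathcal I)).$$
By induction, the summand indexed by $\beta$ has at least $\min\{p-1,N_{I_\beta}+1\}$ elements. It has at most $p-2$ elements, so it has at least $N_{I_\beta}+1$. Repeated use of \eqref{CD} now shows that the fibre has at least $1+\sum_\beta N_{I_\beta}=m(\mathcal I)$ elements. Summing over the fibres and using Propositions \ref{prop}(ii) and \ref{height}, we obtain
$$|S|\ge\sum_sm_s\ge h(\tilde\ba)+1\ge\min\{q-\eps(\tilde\ba),\ N+1\}.$$
If $q=p$, this is the desired bound. If $q>p$, then $q-\eps(\tilde\ba)\ge p$, and the bound follows again.

(ii) The case $k\le n$ is trivial. For $k>n$, the tuple $(a_1,\ldots,a_n,0,\ldots,0)\in\mathbb Z^k$ satisfies the hypothesis of (i), because $p$ is the only prime divisor of $|G|$. Since $p\ne n+1$, the inequality \eqref{num} holds for its reduction modulo $p$. The result now follows from (i).
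\end{proof}

\end{document}
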